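# Convex body inference from Fourier zeros and from convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1986 Kobayashi asked whether a convex body of $\mathbb R^n$ is determined, up to translation, by the set of complex zeros of the Fourier transform of its indicator function. The answer was known for smooth positively curved bodies in the plane, and was open for such bodies in every dimension $n\ge3$. We prove that in every dimension the zero set determines, among all convex bodies, each body with $C^{1,1}$ boundary and each centrally symmetric body. In the plane it determines every convex body. Among symmetric bodies the real zeros suffice. The same method solves the cross covariogram problem for positively curved $C^2$ bodies of $\mathbb R^3$: the law of a sum of two independent uniform points determines both bodies. In higher dimensions we obtain this outside an explicit exceptional family. We do not settle Kobayashi's question for arbitrary nonsmooth, nonsymmetric bodies when $n\ge 3$.

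## 1 Introduction

### 1.1 Context and aim

For a convex body $K\subset\mathbb R^n$, $n\ge2$, let
$$F_K(z)=\int_Ke^{-iz\cdot x}\,dx,\qquad \mathcal Z(K)=\{z\in\mathbb C^n:F_K(z)=0\}.$$
The set $\mathcal Z(K)$ is called the null variety of $K$. It appears in the Pompeiu problem and in the study of tilings and orthogonal exponentials. Kobayashi [Kob86] asked the following question, which is Problem 2 in [Bia16].

> Does $\mathcal Z(K)$ determine $K$, among all convex bodies, up to translation?

If the multiplicities of the zeros were given, Hadamard's theorem would answer it. Without them geometry has to intervene. For example, the transform of $[0,1]\cup[2,6]\cup[7,8]$ is that of $[0,6]$ multiplied by $1-e^{-iz}+e^{-2iz}$, so these two sets have the same null variety. Products give such examples in every dimension.

Our work is loosely inspired by an idea of Capitao-Miniconi, Gassiat and Lehéricy [CGL23], who study deconvolution with unknown noise. By [GLL22], identifiability in their model reduces to a property of the complex zeros of a characteristic function. They read that property from thin slices of the support: slices that shrink to a point exclude the unwanted factors, and only a translation remains.

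We also exclude unwanted factors, first in Kobayashi's question, and then in the recovery of two bodies from their convolution, where a face reduced to one point plays a similar role. In [CGL23] an unwanted factor depends on one block of variables. Here it has no prescribed form, and the main work is to control it nonetheless.

### 1.2 Previous works: the null variety

Write $C^r_+$ for the class of bodies with $C^r$ boundary and positive Gauss curvature. Kobayashi [Kob89] found the asymptotics of $\mathcal Z(K)$ along complex lines of real direction when $K\in C^\infty_+$. They give the width of $K$ and the ratio of the curvatures at opposite points. Within $C^\infty_+$, these data determine planar bodies and symmetric bodies.

Bianchi [Bia16] extended the asymptotics to $C^r_+$ bodies, with $r\ge8$ depending on $n$. He records that the question is open for $n\ge3$ even in the class $C_+^\infty$.

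### 1.3 Previous works: the convolution of two bodies

Matheron's covariogram problem asks whether $1_K*1_{-K}$ determines $K$ up to translation and reflection. The answer is negative for $n\ge4$ [Bia05] and positive for $n=2$ [AB09]. Liu, Lu, Sun and Yang [LLSY26] recently gave a positive answer for $n=3$. They also work with the Fourier–Laplace transform, so some tools may overlap with ours. We have not compared the proofs, and we use none of their results.

The cross covariogram problem, which goes back to Gardner and Volčič (see [Bia09b]), asks whether $1_K*1_{-L}$ determines both $K$ and $L$. Bianchi solved it for polygons, where certain parallelograms are exceptions [Bia09a], and for planar $C^8_+$ bodies [Bia16]. We know of no uniqueness theorem for general smooth pairs when $n\ge3$. The use of factorisation of entire functions in such questions is classical, see [SH84] and [LB87].

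### 1.4 Contribution and main results

- We answer Kobayashi's question positively in every dimension for bodies with $C^{1,1}$ boundary and for centrally symmetric bodies, and completely in the plane (Theorem 3). The competitor is an arbitrary convex body. This settles the open case $C^\infty_+$, $n\ge3$.
- For the same bodies we prove a stronger statement: $\mathcal Z(K)\subset\mathcal Z(L)$ forces $K$ to be a Minkowski summand of $L$ (Theorem 2).
- We prove that the cross covariogram determines every pair of $C^2_+$ bodies of $\mathbb R^3$ among all pairs of convex bodies. For $n\ge4$ we prove this when, for instance, $K-K$ and $L-L$ are not homothetic, or one of the bodies is symmetric (Theorem 4).

### 1.5 Organisation of the paper

Section 2 attaches a convex set to each factor of $F_K$ and outlines the method. Section 3 treats the null variety and Section 4 the convolution. Section 5 gives geometric conditions for our assumption on caps, and Section 6 lists what remains open. Appendix A collects the notation and Appendix B contains the proofs.

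### 1.6 Notations

A convex body is a compact convex set with nonempty interior. It is *centred* if its centroid is $0$. A boundary point is *regular* if it has a unique outer unit normal $\nu$. We call $K$ a *summand* of $L$ if $L=K+M$ with $M$ compact and convex. Standard facts on convex bodies can be found in [Sch14].

We write $h_K$ for the support function, $w_K(u)=h_K(u)+h_K(-u)$ for the width, and $t_\xi(x)=h_K(\xi)-\xi\cdot x$. For a unit vector $u$, the cap of depth $t$ has volume
$$V_K(u,t)=|\{x\in K:t_u(x)\le t\}|.$$
Zeros are always counted with multiplicity. The positive constants $c,C$ may change from line to line.

## 2 The factorisation theorem and the method

### 2.1 Setting

We call $u_0\in S^{n-1}$ *two-sided* for $K$ if, for every neighbourhood $U$ of $u_0$ in $S^{n-1}$,
$$\liminf_{t\to0}\ t^{-(n+1)}\int_U\min\{V_K(u,t),V_K(-u,t)\}^2\,du>0 .$$
Our geometric assumption is the following.

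**(Acap)** The two-sided directions of $K$ span $\mathbb R^n$.

Let $\mathcal F$ be the class of entire functions $A$ on $\mathbb C^n$ such that, for some $C$,
$$A(0)=1,\qquad\nabla A(0)=0,\qquad A(-\bar z)=\overline{A(z)},\qquad |A(z)|\le e^{C|z|}.$$
It is closed under products and contains $\Phi_K=F_K/|K|$ when $K$ is centred. A *splitting* is an identity $\Phi_K=AB$ with $K$ centred and $A,B\in\mathcal F$.

**Proposition 1.** *Two functions of $\mathcal F$ with the same divisor are equal. If $K$ is centred, every effective divisor that is invariant under $z\mapsto-\bar z$ and does not exceed the divisor of $\Phi_K$ is the divisor of a function of $\mathcal F$.*

See Section B.1. Taking the minimum of two divisors, we obtain for any centred $K,L$ two splittings
$$\Phi_K=AB,\qquad\Phi_L=AB',\tag{1}$$
in which the divisors of $B$ and $B'$ have no common component.

### 2.2 Factorisation theorem

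Let $n_A(R,u)$ be the number of zeros of $\zeta\mapsto A(\zeta u)$ in $|\zeta|\le R$. We say that $A$ is *sparse at* $u_0\in S^{n-1}$ if $\inf_{u\in U}n_A(R,u)=o(R)$ for every neighbourhood $U\subset S^{n-1}$ of $u_0$.

**Theorem 1.** *Given finitely many splittings, one can attach to each factor $A$ occurring in them a nonempty compact convex set $M_A\subset\mathbb R^n$ such that:*

1. *$K=M_A+M_B$ for each of the splittings $\Phi_K=AB$;*
2. *if $A$ is sparse at $u_0$, then $M_A$ has width zero in direction $u_0$.*

The factors need not be Fourier transforms of distributions. The proof, in Section B.2, adapts the plurisubharmonic approach to the theorem of supports in [Hör83, Chapter 16], with an added average over scales.

### 2.3 Overview of the method

At high frequency and in mean square, only the two ends of $K$ in direction $u$ contribute to $F_K(\zeta u)$. Up to an exponential factor, this function therefore looks locally like a binomial $a+be^{iw_K(u)\zeta}$, whose zeros are simple. When both caps are large enough, these binomials account for almost all the zeros.

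If $\mathcal Z(K)\subset\mathcal Z(L)$, the factor $B$ in (1) vanishes at no simple zero of $\Phi_K$. It is then sparse at each two-sided direction, and $M_B$ is a point.

For the convolution problem, the unwanted factors are sparse because two binomials of different shape share few zeros. Their convex sets are then flat, and a face reduced to one point forces them to be points.

## 3 Determination from the null variety

### 3.1 Simplicity of the zeros

**Proposition 2.** *Let $u_0$ be two-sided for $K$ and let $U$ be a neighbourhood of $u_0$. There are $u_R\in U$ such that all but $o(R)$ of the zeros of $\zeta\mapsto F_K(\zeta u_R)$ in $|\zeta|\le R$ are simple. If $K=-K$, all but $o(R)$ of them are simple and real.*

In the plane no assumption on caps is needed.

**Proposition 3.** *Let $n=2$ and let $u$ be the normal at a regular boundary point of $K$. All but $o(R)$ of the zeros of $\zeta\mapsto F_K(\zeta u)$ in $|\zeta|\le R$ are simple.*

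These are proved in Sections B.3 and B.4.

### 3.2 Uniqueness

**Theorem 2.** *Let $K,L$ be convex bodies in $\mathbb R^n$. Assume that $K$ satisfies (Acap) or that $n=2$. If $\mathcal Z(K)\subset\mathcal Z(L)$, then $K$ is a summand of $L$. If $K$ is centrally symmetric, it is enough that $\mathcal Z(K)\cap\mathbb R^n\subset\mathcal Z(L)$.*

**Theorem 3.** *Let $K,L$ be convex bodies in $\mathbb R^n$ with $\mathcal Z(K)=\mathcal Z(L)$. Then $L$ is a translate of $K$ in each of the following cases:*

1. *$K$ satisfies (Acap), in particular if $\partial K$ is $C^{1,1}$ or $K$ is centrally symmetric;*
2. *$n=2$.*

*Moreover, two centrally symmetric convex bodies whose transforms have the same real zeros are translates of each other.*

Both theorems are proved in Section B.5.

**Remark.**
- The example of Section 1.1 shows that the convexity of $L$ cannot be dropped.
- The last assertion says that a symmetric convex body $K$ is determined by the list of pairs of exponentials that are orthogonal in $L^2(K)$.

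## 4 Determination of two bodies from their convolution

### 4.1 Location of the zeros

If $K$ is a summand of a ball, then $h_K$ is $C^{1,1}$ away from $0$. The curvature function $f_K(u)=\det(\nabla^2h_K(u)|_{u^\perp})$ is then defined almost everywhere, and its integral is the surface area of $K$.

We call $K$ *curved* if, in addition, some ball is a summand of $K$. Equivalently, the eigenvalues of $\nabla^2h_K(u)|_{u^\perp}$ lie almost everywhere between two positive constants. Every $C^2_+$ body is curved. For a curved body, put $r_K(u)=f_K(u)/f_K(-u)$.

The next result is a low-regularity form of Kobayashi's asymptotics. Set
$$P_{K,u}(\zeta)=\sqrt{f_K(u)}+e^{-i\pi(n+1)/2}\sqrt{f_K(-u)}\;e^{iw_K(u)\zeta}.$$

**Proposition 4.** *Let $K$ be a summand of a ball. Every sequence $R_k\to\infty$ has a subsequence along which the following hold for almost every $u$.*

1. *The function*
$$(2\pi)^{-\frac{n-1}2}(-i\zeta)^{\frac{n+1}2}e^{i\zeta h_K(u)}F_K(\zeta u)-P_{K,u}(\zeta),\qquad\zeta=R_k\sigma,$$
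*tends to $0$ in $L^2([1,2],d\sigma)$.*
2. *If $K$ is curved and $\epsilon>0$, all but $o(R_k)$ of the zeros of $\zeta\mapsto F_K(\zeta u)$ in $|\zeta|\le R_k$ are simple, have no other zero within distance $1/w_K(u)$, and satisfy*
$$|e^{2iw_K(u)\zeta}-(-1)^{n+1}r_K(u)|\le\epsilon .$$

See Section B.6.

### 4.2 Uniqueness

Call two curved bodies *resonant* if, for some rational $q>0$, one has $w_L=qw_K$ and $r_L=r_K^q$ almost everywhere.

**Theorem 4.** *Let $n\ge3$, let $K,L$ be curved, and let $K',L'$ be arbitrary convex bodies with $\Phi_K\Phi_L=\Phi_{K'}\Phi_{L'}$. Assume one of the following:*

1. *$n=3$;*
2. *$K$ and $L$ are not resonant;*
3. *$K$ or $L$ is centrally symmetric.*

*Then $(K',L')$ equals $(K+x,L-x)$ or $(L+x,K-x)$ for some $x\in\mathbb R^n$.*

See Section B.7.

**Remark.**
- The identity of the products says that the two sums of independent uniform points have the same law. After reflecting $L$ and $L'$, it follows from equality of the cross covariograms.
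- Some condition on the bodies is necessary. Boxes with sides $(1,1,1)$ and $(2,2,2)$ have the same convolution as boxes with sides $(1,1,2)$ and $(2,2,1)$.

## 5 Sufficient geometrical conditions for (Acap)

**Proposition 5.** *A convex body $K$ satisfies (Acap) in each of the following cases.*

1. *For a set of directions $u$ of positive measure, both supporting hyperplanes orthogonal to $u$ touch a ball contained in $K$. This holds if $\partial K$ is $C^{1,1}$.*
2. *$K$ is centrally symmetric.*
3. *Some convex body satisfying (Acap) is a summand of $K$.*

See Section B.8. In the first case, two opposite $C^2_+$ patches are enough, however small they are. The rest of the boundary is arbitrary.

## 6 Discussion and further work

Two cases are not covered. The first is Kobayashi's question for bodies of dimension $n\ge3$ that fail (Acap), such as simplices. One cap can then be much smaller than the opposite one, and the zeros move away from the region where our estimates apply.

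The second is Theorem 4 for resonant nonsymmetric pairs when $n\ge4$. Our proof would cover them if $w_K$ and $r_K$ determined a curved body. We show that they do in $\mathbb R^3$, using an elliptic uniqueness theorem special to that dimension.

The arguments rely on compactness and give no stability estimates.

## A Summary of notations

- $F_K$, $\mathcal Z(K)$: transform and null variety. Section 1.1.
- $h_K$, $w_K$, $t_\xi$, $V_K$: support function, width, depth and cap volume. Section 1.6.
- $\Phi_K$, $\mathcal F$, two-sided directions, (Acap). Section 2.1.
- $n_A$, $M_A$, sparse factors. Section 2.2.
- $f_K$, $r_K$, $P_{K,u}$, curved bodies. Section 4.1.

## B Proofs

We use Jensen's inequality in the following form. If $f$ is entire, bounded in the upper half-plane, and $f(i)\neq0$, then
$$\log|f(i)|+\sum_{f(\zeta)=0,\ \operatorname{Im}\zeta>0}\frac{2\operatorname{Im}\zeta}{|\zeta+i|^2}\le\frac1\pi\int_{\mathbb R}\frac{\log|f(x)|}{1+x^2}\,dx.\tag{2}$$

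### B.1 Proof of Proposition 1

Suppose that $A$ has order at most one, with $A(0)=1$ and $\nabla A(0)=0$. On each complex line through $0$, Hadamard's theorem gives
$$A(\zeta u)=\prod_j(1-\zeta/\zeta_j)\,e^{\zeta/\zeta_j}.\tag{3}$$
So $A$ is determined by its divisor.

For existence we use Lelong's theorem [Lel64], [LG86, Chapter 3]: an effective divisor in $\mathbb C^n$ that does not exceed the divisor of an entire function of order at most one is itself the divisor of such a function. Take such an $A$ and normalise it at $0$ by the exponential of an affine function. Uniqueness gives $A(-\bar z)=\overline{A(z)}$. It remains to bound the growth of $A$.

Let $u\in S^{n-1}$. The zeros $\zeta_j$ in (3) are among those of $\Phi_K(\zeta u)$. Hence $n_A(r,u)\le Cr$ for all $r>0$, and in particular $|\zeta_j|\ge1/C$.

The function $e^{i\zeta h_K(u)}\Phi_K(\zeta u)$ is bounded by $1$ in the upper half-plane and is at least $e^{-w_K(u)}$ at $i$. Applying (2) for $u$ and for $-u$ gives $\sum_j|\operatorname{Im}(1/\zeta_j)|\le C$. Since the zeros are symmetric about the imaginary axis, $|\sum_{|\zeta_j|\le r}1/\zeta_j|\le C$. Thus, for $|\zeta|=r$ and uniformly in $u$,
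$$\log|A(\zeta u)|\le\sum_{|\zeta_j|\le r}\log\Big(1+\frac r{|\zeta_j|}\Big)+Cr+\sum_{|\zeta_j|>r}\frac{r^2}{2|\zeta_j|^2}\le Cr .$$

By Cauchy's estimates, the homogeneous Taylor part of degree $k\ge1$ of $A$ is bounded by $(C/k)^k$ on $S^{n-1}$. By polarisation the same holds on the complex unit sphere, with a larger $C$. Summing gives $|A(z)|\le e^{C|z|}$. ∎

### B.2 Proof of Theorem 1

We recall two facts [Hör83, Theorem 4.1.9]. Let $(v_k)$ be subharmonic functions, locally uniformly bounded above. If they do not tend locally uniformly to $-\infty$, a subsequence converges in $L^1_{loc}$ to a subharmonic function. If $v_k\to v$ in this sense and $z_k\to z$, then
$$\limsup v_k(z_k)\le v(z).\tag{4}$$
Such limits preserve plurisubharmonicity.

**Lemma 1.** *Let $p_k,q_k$ be plurisubharmonic on $\mathbb C^n$, zero at $0$ and locally uniformly bounded above, with plurisubharmonic limits $p,q$ in $L^1_{loc}$. Assume that $p_k+q_k\le h_K(\operatorname{Im}z)$ and that $(p_k+q_k)(iu)\to h_K(u)$ uniformly on $S^{n-1}$. If $u_k\to u$ in $S^{n-1}$, then*
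$$p(\zeta u)+q(\zeta u)=h_K(u\operatorname{Im}\zeta)\qquad(\zeta\in\mathbb C),$$
*and $p_k(\cdot\,u_k)\to p(\cdot\,u)$ in $L^1_{loc}(\mathbb C)$.*

*Proof.* Take any subsequence along which $p_k(\cdot\,u_k)$ and $q_k(\cdot\,u_k)$ converge, in $L^1_{loc}(\mathbb C)$ and almost everywhere, to subharmonic functions $\tilde p,\tilde q$. By (4), $\tilde p\le p(\cdot\,u)$ and $\tilde q\le q(\cdot\,u)$. Therefore
$$\tilde p+\tilde q\le p(\cdot\,u)+q(\cdot\,u)\le h_K(u\operatorname{Im}\zeta).$$
By (4) in one variable, equality holds throughout at $\zeta=\pm i$. The maximum principle gives equality in both open half-planes, hence everywhere. So $\tilde p=p(\cdot\,u)$, whatever the subsequence. ∎

Fix a splitting $\Phi_K=AB$ and put $a_R(z)=R^{-1}\log|A(Rz)|$. Define $b_R$ from $B$ in the same way. A cap of depth $t\le w_K(u)$ contains a translate of $(t/w_K(u))K$. Hence
$$0\le h_K(u)-(a_R+b_R)(iu)\le CR^{-1}\log(2+R),\tag{5}$$
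and Lemma 1 applies along convergent subsequences of $(a_R,b_R)$.

**Step 1: if $A$ is sparse at $u_0$, then $n_A(R,u_0)=o(R)$.** By a diagonal argument there are $u_R\to u_0$ with $n_A(R,u_R)=o(R)$. Let $p$ be the limit of $a_R$ along a subsequence for which $b_R$ also converges.

The Riesz measure of $a_R(\cdot\,u_R)$ has mass $o(1)$ on the unit disc. By Lemma 1, $p(\cdot\,u_0)$ is harmonic in the open unit disc. Applying the lemma to the constant sequence $u_0$ gives $n_A(R/2,u_0)=o(R)$ along the subsequence. Every sequence has such a subsequence, which proves the claim.

**Step 2: averaging over scales.** Put
$$p_k(z)=\frac1{\log k}\int_1^ka_R(z)\,\frac{dR}R,$$
and define $q_k$ from $b_R$. Pass to a subsequence along which these functions converge for all the factors under consideration. By (5), Lemma 1 applies to the limits $p,q$.

The functions $a_R$ vanish at $0$ and are at most $C|z|$, so they are bounded in $L^1_{loc}$. It follows that $t^{-1}p_k(tz)-p_k(z)\to0$ in $L^1_{loc}$ for each $t>1$. Hence $p$ is positively homogeneous of degree one. Also $p(z)\le C|z|$ and $p(-\bar z)=p(z)$.

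For real $u$, the sum $p(\cdot\,u)+q(\cdot\,u)$ is harmonic off the real axis, so each term is. A homogeneous harmonic function of degree one on a half-plane is linear. By the symmetry of $p$,
$$p(\zeta u)=p(iu)(\operatorname{Im}\zeta)_++p(-iu)(\operatorname{Im}\zeta)_- .\tag{6}$$
This also holds on the real axis, since subharmonic functions that agree almost everywhere are equal. In particular $p=0$ on $\mathbb R^n$.

**Step 3: the convex sets.** For $z\in\mathbb C^n$ and real $y$, homogeneity and upper semicontinuity give $\limsup_{t\to\infty}p(z+ity)/t\le p(iy)$. The Phragmén–Lindelöf theorem, applied to $\zeta\mapsto p(z+\zeta y)$, yields
$$p(z+iy)\le\sup_{s\in\mathbb R}p(z+sy)+p(iy).$$
With $z$ real, this gives $p(x+iy')\le p(iy')$ for all real $x,y'$. With $z=iy'$, it then gives $p(iy'+iy)\le p(iy')+p(iy)$.

So $y\mapsto p(iy)$ is the support function of a compact convex set $M_A$. Lemma 1 gives $K=M_A+M_B$.

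If $A$ is sparse at $u_0$, Step 1 shows that the Riesz mass of $p_k(\cdot\,u_0)$ on the unit disc,
$$\frac1{\log k}\int_1^kn_A(R,u_0)\,R^{-2}\,dR,$$
tends to $0$. Then (6) is harmonic near $0$ for $u=u_0$, which means that $p(iu_0)+p(-iu_0)=0$. ∎

### B.3 Proof of Proposition 2

Put $m(\sigma)=(1-e^{i\sigma})^n$. Let $\phi(x,u)=\sum_j\phi_j(x)c_j(u)$ be a finite sum, with $\phi_j$ real polynomials and $c_j$ real continuous functions on $S^{n-1}$. Define
$$G^\phi_{u,R}(\sigma)=R^{\frac{n+1}2}\int_K\phi(x,u)\,e^{i\sigma Rt_u(x)}\,dx .$$
We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$ and $\mathcal S$ for the surface measure on $\partial K$. The first lemma is a version of a formula of Agmon and Hörmander [AH76].

**Lemma 2.** *With $\kappa=(2\pi)^{n-1}\int_{\mathbb R}|m(\sigma)|^2|\sigma|^{-n-1}d\sigma$,*
$$\lim_{R\to\infty}\int_{S^{n-1}}\|mG^\phi_{u,R}\|^2\,du=\kappa\int_{\partial K}\big(\phi(x,\nu)^2+\phi(x,-\nu)^2\big)\,d\mathcal S .$$

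*Proof.* We first show that, for $\Psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$,
$$R\int\Psi(\xi/R)\,\widehat{\phi_j1_K}\;\overline{\widehat{\phi_l1_K}}\,d\xi\longrightarrow(2\pi)^{n-1}\int_{\partial K}\phi_j\phi_l\int_{\mathbb R}\Psi(s\nu)\,\frac{ds}{s^2}\,d\mathcal S .\tag{7}$$
The divergence theorem gives $i\xi\,\widehat{\phi_j1_K}=\widehat{\nabla\phi_j1_K}-\widehat{\phi_j\nu\mathcal S}$. With $\Psi_1=\Psi/|\xi|^2$, the product of the two boundary terms contributes
$$R^{n-1}\iint\widehat{\Psi_1}(R(x-y))\,\phi_j(x)\phi_l(y)\,\nu(x)\cdot\nu(y)\,d\mathcal S(y)\,d\mathcal S(x).$$

By convexity, $\mathcal S(B(x,r))\le Cr^{n-1}$. So $R^{n-1}$ times the inner integral is bounded uniformly in $x$ and $R$. Almost every $x$ is regular. Near such a point $\partial K$ is a graph whose gradient is continuous at $x$, and the limit is
$$\phi_j(x)\phi_l(x)\int_{\nu^\perp}\widehat{\Psi_1}=(2\pi)^{n-1}\phi_j(x)\phi_l(x)\int_{\mathbb R}\Psi_1(s\nu)\,ds .$$
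The other products contribute $O(R^{-1/2})$, by Plancherel and Cauchy–Schwarz. This proves (7).

In particular $\int_{r\le|\xi|\le2r}|\widehat{\phi_j1_K}|^2\le C/r$ for all $r>0$. By approximation, (7) extends to continuous $\Psi$ such that
$$\sum_{k\in\mathbb Z}2^{-k}\sup_{2^k\le|\xi|\le2^{k+1}}|\Psi|<\infty.$$
Take $\Psi(\sigma u)=2|m(\sigma)|^2\sigma^{1-n}c_j(u)c_l(u)$ for $\sigma>0$, and sum over $j,l$. ∎

The weight $\phi_0=t_u(w_K(u)-t_u)$ vanishes on both supporting hyperplanes. Hence
$$\int\|mG^1_{u,R}\|^2\,du\to2\kappa\,\mathcal S(\partial K),\qquad\int\|mG^{\phi_0}_{u,R}\|^2\,du\to0.\tag{8}$$
Moreover, with $g=G^1_{u,R}$ and $W=Rw_K(u)$,
$$g''-iWg'=R^2G^{\phi_0}_{u,R}.\tag{9}$$

**Lemma 3.** *Let $W_k\to\infty$ and $g_k(\sigma)=\int_0^{W_k}e^{i\sigma t}\varrho_k(t)\,dt$, with $\varrho_k\ge0$ integrable. Assume that*
$$\int_0^1\varrho_k\ge c,\quad\int_{W_k-1}^{W_k}\varrho_k\ge c,\quad\|mg_k\|\le C,\quad\|m(g_k''-iW_kg_k')\|=o(W_k^2).$$
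*Let $E_k\subset[-1,1]$ have measure tending to $0$, and let $\eta>0$. For large $k$ one can discard at most $\eta W_k$ of the zeros of $g_k$ in the closed unit disc so that the following holds.*

*Every sequence $\sigma_k$ of remaining zeros has a subsequence, and points $x_k\in[-1,1]\setminus E_k$, such that $x_k\to x\ne0$, $W_k(\sigma_k-x_k)\to z_0\in\mathbb C$, and*
$$g_k(x_k+z/W_k)\to a+be^{iz}$$
*locally uniformly on $\mathbb C$, with $(a,b)\ne(0,0)$.*

*Proof.* Put $f_k=mg_k$ and $e_k=W_k^{-2}m(g_k''-iW_kg_k')$. We have $|f_k(i)|\ge c$. Apply (2) to $f_k$ and to $m(\sigma)e^{iW_k\sigma}g_k(-\sigma)$, which satisfies the same bounds. This gives
$$\int_{-1}^1\log^-|f_k|\le C,\qquad\sum_{g_k(\sigma)=0,\ |\sigma|\le1}|\operatorname{Im}\sigma|\le C.\tag{10}$$

For large $k$, both $f_k$ and $e_k$ have spectrum in $[0,2W_k]$. For such a function $f$, put $f^*(x)=\sum_{j\ge0}(4W_k)^{-j}|f^{(j)}(x)|$. Plancherel's and Taylor's formulas give
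$$\|f^*\|\le2\|f\|,\qquad|f(x+z)|\le f^*(x)\,e^{4W_k|z|}.\tag{11}$$

Fix $\delta\in(0,1)$. By (10), (11) and Chebyshev's inequality, there is $\epsilon\in(0,1)$ with the following property. For large $k$ there is a compact set $\Gamma_k\subset[-1,1]\setminus E_k$, of measure at least $2-\delta$, on which
$$|x|\ge\epsilon,\qquad|f_k(x)|\ge\epsilon,\qquad f_k^*(x)\le1/\epsilon,\qquad e_k^*(x)\le\|e_k\|^{1/2}.$$
By Jensen's formula, a disc of radius $r$ centred on $\Gamma_k$ contains at most $4eW_kr+2\log(1/\epsilon)$ zeros of $f_k$.

Let $Y=\max\{1/\delta,\log(1/\epsilon)\}$. First discard the zeros with $|\operatorname{Im}\sigma|>Y/W_k$. By (10) there are at most $C\delta W_k$ of them.

Next discard the other zeros whose real part is farther than $Y/W_k$ from $\Gamma_k$. Such a real part lies in a component $I$ of $[-1,1]\setminus\Gamma_k$ with $|I|>Y/W_k$. The zeros over $I$ lie within $2|I|$ of an endpoint of $I$ that belongs to $\Gamma_k$, so there are at most $24W_k|I|$ of them. This step discards at most $24\delta W_k$ zeros. We choose $\delta$ so that the two steps together discard at most $\eta W_k$.

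Each remaining zero is within $2Y/W_k$ of some $x_k\in\Gamma_k$. By (11), the functions $f_k(x_k+z/W_k)$ are locally bounded, and they have modulus at least $\epsilon$ at $z=0$. The functions $e_k(x_k+z/W_k)$ tend to $0$ locally uniformly. Since $m$ does not vanish on $\epsilon\le|x|\le1$, a subsequence of $g_k(x_k+z/W_k)$ converges to a nonzero solution of $G''=iG'$. ∎

The zeros of a nonzero binomial $a+be^{iz}$ are simple, lie on one horizontal line, and are spaced by $2\pi$. Hurwitz's theorem therefore has two consequences for large $k$.

- Every remaining zero is simple and has no other zero within distance $1/W_k$.
- If the zeros of $g_k$ are invariant under conjugation, every remaining zero is real. Otherwise $z_0$ and $\bar z_0$ would both be zeros of the limit, so $z_0$ would be real, and it would be a double zero.

We now prove Proposition 2. Put
$$v_R(u)=R^{\frac{n+1}2}\min\{V_K(u,1/R),V_K(-u,1/R)\}>0.$$
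Since $u_0$ is two-sided, $\int_Uv_R^2\ge c$ for large $R$. By (8) there are positive $\epsilon_R\to0$ such that
$$\int_U\Big(\|mG^1_{u,R}\|^2+\epsilon_R^{-2}\|mG^{\phi_0}_{u,R}\|^2\Big)\,du\le C\int_Uv_R^2\,du .$$
The integrands satisfy the same inequality at some $u_R\in U$. By (9), the functions $G^1_{u_R,R}/v_R(u_R)$ satisfy the assumptions of Lemma 3 along any sequence $R\to\infty$. Their zeros are those of $\sigma\mapsto F_K(\sigma Ru_R)$, and they are invariant under conjugation if $K=-K$. Since $\eta$ is arbitrary, the two consequences above finish the proof. ∎

### B.4 Proof of Proposition 3

Let $w=w_K(u)$ and let $\rho(t)$ be the length of the chord $K\cap\{t_u=t\}$. The function $\rho$ is concave and continuous on $[0,w]$. Put
$$H(\zeta)=-\zeta^2\int_0^w(w-t)\rho(t)\,e^{i\zeta t}\,dt .$$
A zero of $F_K(\zeta u)$ of order $k\ge2$ is a zero of $H$ of order at least $k-1\ge k/2$.

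Consider the positive measure $\mu(ds)=-(w-s)\rho''(ds)$ on $(0,w)$. Almost everywhere,
$$\big((w-t)\rho(t)\big)'=\mu((t,w))+\rho(w)-2\rho(t).$$
Hence $\int s\,d\mu<\infty$, and integration by parts gives
$$H(\zeta)=-i\zeta w\rho(0)+\int(1-e^{i\zeta s})\,d\mu(s)+J(\zeta),$$
$$J(\zeta)=\rho(w)-2\rho(0)+\rho(w)e^{i\zeta w}-2\int_0^w\rho'(t)e^{i\zeta t}\,dt .$$
The function $J$ is bounded on every half-plane $\operatorname{Im}\zeta\ge-Y$. For $\zeta=x+iy$,
$$\operatorname{Re}H=yw\rho(0)+\int(1-e^{-ys})\,d\mu+\int e^{-ys}(1-\cos xs)\,d\mu+\operatorname{Re}J.\tag{12}$$

**The multiple zeros lie in a strip.** As $y\to+\infty$, the lower limit of $\inf_x\operatorname{Re}H$ is infinite if $\rho(0)>0$. Otherwise it is at least $\mu((0,w))+\rho(w)=w\rho'(0+)>0$. So $\operatorname{Re}H\ge c$ for $y\ge Y$, for some $Y>0$. This argument holds in every direction. Applying it also to $-u$ and enlarging $Y$, all multiple zeros lie in $|y|\le Y$.

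**Each unit box contains boundedly many zeros.** By (12), $\operatorname{Re}H\ge-C$ on $y>-2Y$. The function $H/(H+C+1)$ is therefore bounded on that half-plane, and bounded away from $0$ on the line $y=Y$. By Jensen's inequality, the number of zeros of $H$ in $[x,x+1]\times[-Y,Y]$ is bounded independently of $x$.

**Few boxes contain a zero.** Since $u$ is the normal at a regular point, either $\rho(0)>0$ or $\rho'(0+)=\infty$. In the first case $H(\zeta)=-i\zeta w\rho(0)+o(|\zeta|)$ in the strip, which then contains finitely many zeros.

In the second case $\mu$ is infinite. Put $q(x)=\int(1-\cos xs)\,d\mu$. By (12), $q(x)\le C$ if $x+iy$ is a zero of $H$ in the strip. Since $q(x+x')\le2q(x)+2q(x')$, we have $q\le C'$ on all of $[x-1,x+1]$. It remains to show that $\{q\le C'\}$ has density zero.

Let $N\ge2C'$ be an integer. Choose $N$ disjoint sets, each of finite $\mu$-measure at least one, and average the normalised restrictions of $\mu$ to them. This gives a probability measure $\lambda$ with $N\lambda\le\mu$ and with atoms of mass at most $1/N$. On $\{q\le C'\}$ we have $|\hat\lambda|\ge1/2$. By Wiener's lemma the mean of $|\hat\lambda|^2$ is at most $1/N$. So the upper density of $\{q\le C'\}$ is at most $4/N$. ∎

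### B.5 Proofs of Theorems 2 and 3

**Theorem 2.** Centre both bodies and take the splittings (1). Let $z_0=\zeta_0u$, where $\zeta_0$ is a simple zero of $\Phi_K(\zeta u)$. Then $\nabla\Phi_K(z_0)\ne0$. Near $z_0$, the divisor of $\Phi_K$ is a smooth hypersurface with multiplicity one, on which $\Phi_L$ vanishes. Hence $B(z_0)\ne0$.

By Proposition 2, $B$ is sparse at every two-sided direction. If $n=2$, Proposition 3 shows that it is sparse at every normal at a regular point. In either case these directions span $\mathbb R^n$. By Theorem 1, $M_B$ is a point. So $M_A$ is a translate of $K$, and $L=M_A+M_{B'}$.

Now let $K=-K$, and assume only that $\Phi_L$ vanishes on $\mathcal Z(K)\cap\mathbb R^n$. Let $\zeta_0$ be simple and real. Since $\Phi_K$ is real on $\mathbb R^n$, its zero set near $z_0$ is, after permuting coordinates, a graph $z_n=\varphi(z')$ with $\varphi$ holomorphic and real for real $z'$. The function $\Phi_L(z',\varphi(z'))$ vanishes for real $z'$, hence identically. Again $B(z_0)\ne0$. We conclude with Proposition 5 and the second part of Proposition 2. ∎

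**Theorem 3.** By Theorem 2, $K$ is a summand of $L$. If $K$ satisfies (Acap), so does $L$, by Proposition 5. Theorem 2 thus applies with the bodies exchanged, and two bodies that are summands of each other are translates. The assertion on real zeros follows in the same way. ∎

### B.6 Proof of Proposition 4

Let $s(u,t)$ be the $(n-1)$-volume of $K\cap\{t_u=t\}$, and put $\varrho_{u,R}(t)=R^{(n-1)/2}s(u,t/R)$. Then $G^1_{u,R}(\sigma)=\int e^{i\sigma t}\varrho_{u,R}(t)\,dt$. Since $K$ is a summand of a ball, $s(u,t)\le Ct^{(n-1)/2}$.

At almost every $u$, the function $h_K$ has a second-order expansion, with Hessian $Q$ on $u^\perp$. By Legendre duality, the sections of depth $t$, recentred at the support point and divided by $\sqrt t$, then converge to the ellipsoid $\sqrt2\,Q^{1/2}B^{n-1}$ if $\det Q>0$. If $\det Q=0$ their volume tends to $0$. This gives the classical asymptotics [Lei86]
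$$\varrho_{u,R}(t)\to\sqrt{f_K(u)}\,\gamma(t),\qquad\gamma(t)=\frac{(2\pi)^{(n-1)/2}}{\Gamma(\frac{n+1}2)}\,t_+^{(n-1)/2}.$$
Likewise, with $W=Rw_K(u)$ and $\check\gamma(t)=\gamma(-t)$, we have $\varrho_{u,R}(W+t)\to\sqrt{f_K(-u)}\,\check\gamma(t)$. Both convergences are bounded on bounded intervals.

Let $\Delta\varrho(t)=\varrho(t)-\varrho(t-1)$, and put
$$\theta_{u,R}(t)=\sqrt{f_K(u)}\,\Delta^n\gamma(t)+\sqrt{f_K(-u)}\,\Delta^n\check\gamma(t-W).$$
The transform of $\Delta^n\varrho_{u,R}$ is $mG^1_{u,R}$. The transform of $\theta_{u,R}$ is $m(\alpha+\beta e^{iW\sigma})$, where
$$\alpha=(2\pi)^{\frac{n-1}2}\sqrt{f_K(u)}\,(-i\sigma)^{-\frac{n+1}2},\qquad\beta=(2\pi)^{\frac{n-1}2}\sqrt{f_K(-u)}\,(i\sigma)^{-\frac{n+1}2}.$$

We work in $L^2(du\,dt)$. The two terms of $\theta$ are asymptotically orthogonal, so the squared norm of $\theta$ tends to $\kappa\,\mathcal S(\partial K)/\pi$. By (8), the squared norm of $\Delta^n\varrho$ has the same limit. The convergences at the two ends therefore hold weakly in $L^2$ after applying $\Delta^n$, and the inner product of $\Delta^n\varrho$ with $\theta$ has this limit too. Hence
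$$\int\|d_{u,R}\|^2\,du\to0,\qquad d_{u,R}=m\,(G^1_{u,R}-\alpha-\beta e^{iW\sigma}).$$
Along a subsequence, $\|d_{u,R_k}\|$ and $\|mG^{\phi_0}_{u,R_k}\|$ tend to $0$ for almost every $u$. This proves the first assertion.

Fix such a $u$ and suppose that $K$ is curved. Then $g_k=G^1_{u,R_k}$ satisfies the assumptions of Lemma 3. Write $d_k=d_{u,R_k}$ and take
$$E_k=\{x\in[-1,1]:|d_k(x)|+|d_k(x+\pi/W_k)|>\|d_k\|^{1/2}\}.$$
Evaluating the limit in that lemma at $z=0$ and $z=\pi$ gives $a=\alpha(x)$ and $b=\lim\beta(x)e^{iW_kx_k}$. Since $a+be^{iz_0}=0$,
$$e^{2iW_k\sigma_k}\to\big(\alpha(x)/\beta(x)\big)^2=(-1)^{n+1}r_K(u).$$
Simplicity and separation were noted after Lemma 3. As $\eta$ is arbitrary, the second assertion follows. ∎

### B.7 Proof of Theorem 4

The sums of the centroids agree, so we may centre all four bodies. It is enough to show that $K'$ or $L'$ equals $K$.

**Step 1: comparison in each direction.** The supports of the two convolutions agree, so $K+L=K'+L'$. Thus $K'$ and $L'$ are summands of a ball.

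Put $c_0=|K||L|/(|K'||L'|)$ and
$$T_u=P_{K,u}P_{L,u}-c_0P_{K',u}P_{L',u}.$$
By Proposition 4, for almost every $u$ the functions $T_u(R_k\sigma)$ tend to $0$ in measure on $[1,2]$ along a subsequence. A nonzero trigonometric sum has positive mean square, so $T_u\equiv0$.

The constant term gives $f_Kf_L=c_0^2f_{K'}f_{L'}$. The Hessians of $h_{K'}$ and $h_{L'}$ are bounded, and their determinants are now bounded below. So $K'$ and $L'$ are curved.

Divide the identity $T_u=0$ by the common constant term. Comparing the coefficients at the intermediate frequencies and at $w_K+w_L$ gives, at almost every $u$, the equality of unordered pairs
$$\{(w_K,r_K),(w_L,r_L)\}=\{(w_{K'},r_{K'}),(w_{L'},r_{L'})\}.\tag{13}$$

**Step 2: the nonresonant case.** Put $y_K=-(\log r_K)/(2w_K)$. Let $E$ be the set of directions where $w_L/w_K$ is irrational or $y_K\ne y_L$.

The set $E$ has positive measure. Otherwise the Lipschitz function $w_L/w_K$ would be rational almost everywhere. Its gradient would vanish almost everywhere, so it would be constant, and the pair would be resonant.

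After shrinking $E$, and exchanging $K'$ and $L'$ if necessary, (13) holds on $E$ as an equality of ordered pairs. Choose $u_0$ so that each of its neighbourhoods meets $E$ in positive measure.

Apply (1) to $K$ and $K'$. Then $B\Phi_L=B'\Phi_{L'}$, and Proposition 1 gives four splittings
$$\Phi_K=AB,\qquad\Phi_{K'}=AB',\qquad\Phi_L=A'B',\qquad\Phi_{L'}=A'B .$$
The zeros of $B$ are common to $\Phi_K$ and $\Phi_{L'}$. Given any sequence $R_k\to\infty$, apply Proposition 4 to these two bodies. Along a subsequence and for almost every $u\in E$, all but $o(R_k)$ of the zeros of $B(\zeta u)$ in $|\zeta|\le R_k$ lie within $C\epsilon$ of each of two horizontal arithmetic progressions. Their steps are $\pi/w_K(u)$ and $\pi/w_L(u)$, and their heights are $y_K(u)$ and $y_L(u)$. For small $\epsilon$, each point of a progression accounts for at most one such zero.

If the heights differ, there is no such zero for small $\epsilon$. If the ratio of the steps is irrational, Weyl's equidistribution theorem bounds their number by $C\epsilon R_k+o(R_k)$. In both cases $n_B(R_k,u)=o(R_k)$. Hence $B$ is sparse at $u_0$. The same argument applies to $B'$.

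By Theorem 1, $M_B$ has width zero in direction $u_0$. A translate of $M_B$ therefore lies in the face of $K=M_A+M_B$ with normal $u_0$. That face is a single point, so $M_B$ is a point. Likewise $M_{B'}$ is a point. Thus $K'$ is a translate of $K$, and $K'=K$ since both are centred.

**Step 3: the resonant case.** If $q=1$, all four bodies have the same $w$ and $r$, by (13). If $q\ne1$, the continuous function $w_{K'}/w_K$ takes its values in $\{1,q\}$ and is therefore constant. In both cases, after exchanging $K'$ and $L'$ if necessary,
$$w_{K'}=w_K,\qquad r_{K'}=r_K\ \text{ almost everywhere}.$$

If $K$ or $L$ is symmetric, then $r_K=r_{K'}=1$. By Minkowski's uniqueness theorem both $K$ and $K'$ are symmetric. Having the same width, they are equal.

Finally let $n=3$. The function $v=h_{K'}-h_K$ is odd. On $u^\perp$, put $Q_\pm=\nabla^2h_K(\pm u)$ and $V=\nabla^2v(u)$, so that $\nabla^2h_{K'}(\pm u)=Q_\pm\pm V$. Almost everywhere,
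$$0=\log\frac{r_{K'}(u)}{r_K(u)}=\operatorname{tr}(\mathcal AV),\qquad\mathcal A=\int_0^1\big((Q_++sV)^{-1}+(Q_--sV)^{-1}\big)\,ds .$$
Since both bodies are curved, the eigenvalues of $\mathcal A$ lie between two positive constants. Add $u\otimes u$ to $\mathcal A$ and extend it to $\mathbb R^3$ as a function homogeneous of degree zero. Since $\nabla^2v(u)u=0$, the function $v$ solves a uniformly elliptic equation. Also $v\in W^{2,2}_{loc}(\mathbb R^3)$, because $|\nabla^2v(x)|\le C/|x|$.

We now use the theorem of Han, Nadirashvili and Yuan [HNY03]. It states that a function $v\in W^{2,2}_{loc}(\mathbb R^3)$, positively homogeneous of degree one, which satisfies $\sum a_{ij}\partial_{ij}v=0$ almost everywhere with bounded, measurable, uniformly elliptic coefficients, is linear. So $K'$ is a translate of $K$, and $K'=K$. ∎

### B.8 Proof of Proposition 5

**Case 1.** There is a set $E$ of positive measure on which the radii of the two balls are bounded below. On $E$, for small $t$, we have $V_K(\pm u,t)\ge ct^{(n+1)/2}$. Every density point of $E$ is two-sided, and these points span $\mathbb R^n$.

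**Case 2.** Here $V_K(u,t)=V_K(-u,t)$. The normals at regular points span $\mathbb R^n$, so it suffices to show that the normal $u_0$ at a regular point $x_0$ is two-sided. We compare a cap with its polar, an idea used in polytope approximation [AFM12].

Fix a neighbourhood $U$ of $u_0$ and put
$$K_\xi=\{x\in K:t_\xi(x)\le1\},\qquad\Lambda_t=\{\xi:1/(2t)\le|\xi|\le2/t,\ \xi/|\xi|\in U\}.$$
Let $x$ be an interior point of $K$, in a small fixed neighbourhood of $x_0$ and within $t/4$ of $\partial K$. For small $t$, such points fill a volume at least $ct$.

Let $y$ be a boundary point nearest to $x$. Then $u=(y-x)/|y-x|$ is a normal at $y$, and it is close to $u_0$. Put $\theta=u/t$, so that $t_\theta(x)\le1/4$. For a fixed $\delta\le1/4$, let
$$\Omega=\{\xi:w_{K_\theta}(\xi-\theta)\le\delta\}.$$

Let $\xi\in\Omega$. By convexity, $|(\xi-\theta)\cdot(x'-y)|\le\delta\max\{1,t_\theta(x')\}$ for all $x'\in K$. It follows that $t_\xi(y)\le\delta$, and that $t_\xi\le t_\theta+2\delta$ on $K_\theta$. Hence $K_\xi$ contains $K\cap\{t_\theta\le1/2\}$. In particular,
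$$x\in K_\xi,\qquad|K_\xi|\ge2^{-n}|K_\theta| .$$

By John's ellipsoid theorem, $|\Omega|\ge c\delta^n/|K_\theta|$. Also $K_\theta$ contains a translate of $K/w_K(\theta)$, so $|\xi-\theta|\le C\delta/t$ on $\Omega$. Thus $\Omega\subset\Lambda_t$ if $\delta$ and the neighbourhood of $x_0$ are small enough. We conclude that
$$Ct^{-n}\int_UV_K(u,2t)^2\,du\ \ge\int_{\Lambda_t}|K_\xi|^2\,d\xi=\int_K\int_{\Lambda_t}1_{x\in K_\xi}\,|K_\xi|\,d\xi\,dx\ \ge\ ct .$$
So $u_0$ is two-sided.

**Case 3.** Each cap of $K_0+M$ contains a translate of the corresponding cap of $K_0$. Hence $V_{K_0+M}\ge V_{K_0}$. ∎
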